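\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\doa}{\operatorname{doa}}

\title{The Fibonacci Numbers Are Not $3$-Accessible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}

We give an explicit $3$-coloring of the positive integers with no monochromatic $50$-term sequence whose gaps are all Fibonacci numbers. Hence the Fibonacci numbers have degree of accessibility exactly $2$, which settles a problem of Landman and Robertson. We obtain the same value for the Lucas numbers and, up to scaling, for all but finitely many sequences of positive integers satisfying the Fibonacci recurrence.

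\end{abstract}
\maketitle

\section{Introduction}

By an \textit{$r$-coloring} of $\N=\{1,2,3,\dots\}$ we mean a map $\chi:\N\to\{1,\dots,r\}$, and a sequence is \textit{monochromatic} if $\chi$ takes the same value on all of its terms. We are concerned with the length of monochromatic sequences whose gaps are Fibonacci numbers.

\begin{definition}

For $D\subseteq\N$, positive integers $x_1<x_2<\cdots<x_k$ form a $k$-term \textit{$D$-diffsequence} if each of the gaps $x_2-x_1,\dots,x_k-x_{k-1}$ lies in $D$.

\end{definition}

\begin{definition}

The set $D$ is \textit{$r$-accessible} if each $r$-coloring of $\N$ has monochromatic $D$-diffsequences of every finite length. The supremum of all such $r$ is the \textit{degree of accessibility} of $D$, written $\doa(D)$.

\end{definition}

These notions are due to Landman and Robertson \cite{landman2007avoiding}. For later work, see \cite{ardal2008ramsey,clifton2024new,landman2014ramsey,quester2024,quester2026,wesley2025improved}.

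Write $F_k$ and $L_k$ for the Fibonacci and Lucas numbers, with $F_0=0$, $F_1=1$, $L_0=2$, and $L_1=1$. Put $\phi=(1+\sqrt5)/2$ and $\psi=(1-\sqrt5)/2$. Binet's formulas give
\begin{equation}\label{eq:binet}
\phi F_k=F_{k+1}-\psi^k \quad\text{and}\quad \sqrt5\,L_k=5F_k+2\sqrt5\,\psi^k .
\end{equation}
For $u,v\in\N$, let $G(u,v)=\{G_k:k\geq0\}$, where $$G_0=u,\qquad G_1=v,\qquad G_{k+2}=G_{k+1}+G_k.$$ In particular, $F=G(1,1)=\{1,2,3,5,8,\dots\}$ is the set of positive Fibonacci numbers, and $L=G(2,1)=\{1,2,3,4,7,11,\dots\}$ is the set of Lucas numbers.

Landman and Robertson \cite{landman2007avoiding,landman2014ramsey} showed that $F$ is $2$-accessible and asked for the value of $\doa(F)$. Ardal, Gunderson, Jungi\'c, Landman, and Williamson \cite{ardal2008ramsey} proved that $\doa(F)\leq5$. Wesley \cite{wesley2025improved} improved this to $\doa(F)\leq3$ and also showed that $\doa(L)\leq3$. A second proof that $\doa(F)\leq 3$ was given by Quester \cite{quester2024}. Both proofs split $\N$ by parity and spend two colors on each half, and they leave the case of three colors open. We settle this case.

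\begin{theorem}\label{thm:fib}

There is a $3$-coloring of $\N$ with no monochromatic $50$-term $F$-diffsequence. Consequently, $$\doa(F)=2.$$

\end{theorem}

The method applies to other initial values as well.

\begin{theorem}\label{thm:general}

We have $\doa(L)=2$. Moreover, $$\doa(G(u,v))=2$$ whenever $\max(u,v)>30\gcd(u,v)$.

\end{theorem}

Lemma \ref{lem:closed} below adapts a step in Quester's recent proof that the primes are $2$-accessible \cite{quester2026}. There, recurrence along the shifted primes allows both $1$ and $-1$ to be treated as if they were prime gaps. A monochromatic pair $x,x+1$ then becomes a closed walk, and going around this walk repeatedly produces a long diffsequence. The lemma is an analogue for rotations of a circle, where the role of $\pm1$ is played by limits of actual gaps. It tells us which rotations cannot work and what a coloring must avoid on the remaining ones.

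\begin{definition}

Let $M>0$, and let $\Sigma$ be a subset of $\R$ or of the circle $\R/M\Z$. A \textit{$\Sigma$-walk} is a sequence $z_1,\dots,z_k$ in $\R/M\Z$ such that each $z_{i+1}-z_i$ lies in $\Sigma$ modulo $M$. It is \textit{closed} if $k\geq2$ and $z_k=z_1$.

Now let $\alpha\in\R$ with $\alpha/M$ irrational. An \textit{arc coloring} for $(\alpha,M)$ is obtained by cutting $\R/M\Z$ into finitely many arcs, coloring each arc, and giving $n\in\N$ the color of $\alpha n$. The \textit{limit gaps} of $D\subseteq\N$ are the points in the closure of $\{\alpha d:d\in D\}$ in $\R/M\Z$.

\end{definition}

\begin{lemma}\label{lem:closed}

Let $\chi$ be an arc coloring for $(\alpha,M)$, and let $\Lambda$ be the set of limit gaps of $D$. If some closed $\Lambda$-walk lies in the interior of one color class of the circle, then $\chi$ has monochromatic $D$-diffsequences of every length.

\end{lemma}

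\begin{proof}

Repeat the closed walk to obtain a periodic infinite walk $z_1,z_2,\dots$, and choose $\eta>0$ so that all points within distance $\eta$ of the walk have the same color. Fix $k$. Since $\alpha/M$ is irrational, there is $x_1\in\N$ with $\alpha x_1$ within $\eta/k$ of $z_1$. For $1\leq i<k$, choose $d_i\in D$ with $\alpha d_i$ within $\eta/k$ of $z_{i+1}-z_i$, and set $x_{i+1}=x_i+d_i$. Then $\alpha x_i$ is within $i\eta/k\leq\eta$ of $z_i$ for all $i\leq k$, so $x_1,\dots,x_k$ is monochromatic. \end{proof}

To avoid closed walks, one would like the sequence $\alpha F_k$ to have few limit points. The next lemma shows that the shortest periods all fail. We use it only to guide the choice of $\alpha$.

\begin{lemma}\label{lem:period}

Let $\alpha/M$ be irrational, and suppose that $\alpha F_k-y_k\to0$ in $\R/M\Z$, where $(y_k)$ has period $p\leq6$. Then every arc coloring for $(\alpha,M)$ with three colors has monochromatic $F$-diffsequences of every length.

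\end{lemma}

\begin{proof}

Each $y_k$ is a limit gap. If some $y_k$ is $0$, then Lemma \ref{lem:closed} applies to a constant walk, so assume that no $y_k$ is $0$. The sequence $y_{k+2}-y_{k+1}-y_k$ is periodic and tends to $0$, so it vanishes. Hence $$y_k=y_{k+p}=F_py_{k+1}+F_{p-1}y_k \quad\text{for all } k.$$

If $p\mid6$, we may take $p=6$, and then $4y_{k+3}=8y_{k+1}+4y_k=0$. The cycles of the Fibonacci recurrence modulo $4$ are $(0)$, $(0,2,2)$, $(0,1,1,2,3,1)$, and $(0,3,3,2,1,3)$. Each contains $0$, contrary to our assumption.

If $p=4$, then $3y_{k+1}+y_k=0$ for all $k$. Together with the recurrence, this gives $5y_k=0$ and $y_{k+1}=3y_k$. Thus all nonzero elements of the subgroup of order $5$ are limit gaps. Take a coset of this subgroup that misses the endpoints of the arcs. Two of its points $z,z'$ have the same color, and Lemma \ref{lem:closed} applies to $z,z',z$.

If $p=5$, then $5y_{k+1}+2y_k=0$ for all $k$, which gives $11y_k=0$ and $y_{k+1}=4y_k$. Thus $jy_0$ is a limit gap for $j\in\{1,3,4,5,9\}$, and these steps turn each coset of the subgroup of order $11$ into the Paley tournament. Neumann-Lara \cite{neumann1994} proved that every $3$-coloring of the vertices of this tournament has a monochromatic directed cycle. We again take a coset missing the endpoints and apply Lemma \ref{lem:closed}. \end{proof}

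In the other direction, we rule out long walks by finding a height that drops at every step. Monotone quantities on a circle were used for this purpose in \cite{clifton2024new,quester2024,wesley2025improved}. In the following version, a color class may consist of several arcs, each with its own offset.

\begin{lemma}\label{lem:height}

Let $\Sigma\subseteq\R$ be a finite union of open intervals with $\Sigma+M\Z\neq\R$. Let $I_1,\dots,I_m\subseteq\R$ be compact intervals, and let $X$ be the image of their union in $\R/M\Z$. Whenever the interval $$I_j-I_i=\{y-x:x\in I_i,\ y\in I_j\}$$ meets $\Sigma+M\Z$, let $w_{ij}$ be the largest right endpoint of a component of $\Sigma+M\Z$ that it meets. Suppose that $\delta>0$ and $c_1,\dots,c_m\in\R$ satisfy
\begin{equation}\label{eq:offset}
c_j-c_i\geq w_{ij}+\delta \quad\text{whenever $w_{ij}$ is defined,}
\end{equation}
and that the sets $I_i-c_i$ all lie in one interval of length $R>0$. Then every $\Sigma$-walk contained in $X$, and every $\Sigma$-walk contained in $-X$, has fewer than $R/\delta+1$ terms.

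\end{lemma}

\begin{proof}

Let $z_1,\dots,z_k$ be a $\Sigma$-walk in $X$ with $k\geq2$. For each $t$, choose an index $i(t)$ and a representative $\xi_t\in I_{i(t)}$ of $z_t$, and put $h_t=\xi_t-c_{i(t)}$. With $i=i(t)$ and $j=i(t+1)$, the number $\xi_{t+1}-\xi_t$ lies both in $I_j-I_i$ and in the open set $\Sigma+M\Z$. It is therefore less than $w_{ij}$, and so $$h_{t+1}-h_t<w_{ij}-(c_j-c_i)\leq-\delta.$$ Hence $(k-1)\delta<h_1-h_k\leq R$. Finally, if $z_1,\dots,z_k$ is a $\Sigma$-walk in $-X$, then $-z_k,\dots,-z_1$ is a $\Sigma$-walk in $X$. \end{proof}

Here is the plan for Theorem \ref{thm:fib}. The first period that Lemma \ref{lem:period} leaves available is $7$, and it occurs modulo $29$. Indeed, $(-5)^2\equiv(-5)+1\pmod{29}$, and multiplication by $-5$ modulo $29$ has the cycle $$-1\mapsto5\mapsto4\mapsto9\mapsto13\mapsto-7\mapsto6\mapsto-1.$$ Let $$S=\{-7,-1,4,5,6,9,13\}.$$ It follows that if an integer sequence $(y_k)$ satisfies the Fibonacci recurrence, then
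\begin{equation}\label{eq:orbit}
y_0\in S+29\Z \ \text{ and } \ y_1\equiv-5y_0 \!\!\pmod{29} \ \Longrightarrow\ y_k\in S+29\Z \ \text{ for all } k\geq0.
\end{equation}
No sum of one, two, or three elements of $S$ is divisible by $29$. So neither a monochromatic pair nor a monochromatic triple closes up, and there is room to avoid closed walks altogether. We color the circle so that monochromatic walks stay short even when the steps in $S$ are perturbed, allowing perturbations large enough to cover the small Fibonacci numbers. To make all endpoints integers, we scale by $10$ and put $$\Sigma=(-71,-69)\cup(-11,-9)\cup(39,61)\cup(87,91)\cup(129,132).$$ Observe that
\begin{equation}\label{eq:room}
(10s-1,10s+1)\subseteq\Sigma\quad\text{for every } s\in S.
\end{equation}

\begin{lemma}\label{lem:coloring}

Let $D\subseteq\N$, and suppose that there is $\alpha\in\R$ with $\alpha d\in\Sigma+290\Z$ for every $d\in D$. Then some $3$-coloring of $\N$ has no monochromatic $50$-term $D$-diffsequence.

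\end{lemma}

\begin{proof}

In $\R/290\Z$, let
\begin{align*}
A&=[19,36]\cup[97,106]\cup[145,184]\cup[200,230],\\
C&=[-97,-90]\cup[-60,-36]\cup[-19,19]\cup[36,60]\cup[90,97].
\end{align*}
The arcs $$[0,19],\ [19,36],\ [36,60],\ [60,90],\ [90,97],\ [97,106],\ [106,145]$$ lie in $C,A,C,-A,C,A,-A$, respectively. Since $A\cup(-A)\cup C$ is invariant under negation, it is the whole circle. Define $$\chi(n)=\begin{cases}1&:\alpha n\in A,\\ 2&:\alpha n\in(-A)\setminus A,\\ 3&:\text{otherwise},\end{cases}$$ where $\alpha n$ is taken modulo $290$. If $x_1,\dots,x_k$ is a monochromatic $D$-diffsequence, then $\alpha x_1,\dots,\alpha x_k$ is a $\Sigma$-walk contained in one of $A$, $-A$, and $C$. We bound these walks using Lemma \ref{lem:height}. All of the difference sets below lie in $[-211,211]$, and the components of $\Sigma+290\Z$ that meet this interval are
\begin{gather*}
(-203,-199),\quad(-161,-158),\quad(-71,-69),\quad(-11,-9),\\
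(39,61),\quad(87,91),\quad(129,132).
\end{gather*}
These components are open, so an interval that only touches one at an endpoint does not meet it.

\medskip
\noindent\textbf{Case 1.} The walk lies in $A$ or in $-A$. Let $I_1,\dots,I_4$ be the intervals defining $A$, in order. Then
\begin{align*}
I_2-I_1&=[61,87], & I_3-I_1&=[109,165], & I_4-I_1&=[164,211],\\
I_3-I_2&=[39,87], & I_4-I_2&=[94,133], & I_4-I_3&=[16,85].
\end{align*}
The remaining difference sets are the negatives of these and the sets $I_i-I_i=[-|I_i|,|I_i|]$. The table gives our offsets $c_i$ and the values $w_{ij}$. A dot means that $w_{ij}$ is undefined.
$$
\begin{array}{c|c|r|rrrr}
i&I_i&c_i&w_{i1}&w_{i2}&w_{i3}&w_{i4}\\ \hline
1&[19,36]&0&-9&\cdot&132&\cdot\\
2&[97,106]&65&-69&\cdot&61&132\\
3&[145,184]&133&-158&-69&-9&61\\
4&[200,230]&198&-199&\cdot&-69&-9
\end{array}
$$
Every entry satisfies \eqref{eq:offset} with $\delta=1$. The sets $I_i-c_i$ are $[19,36]$, $[32,41]$, $[12,51]$, and $[2,32]$, so we may take $R=49$. Thus the walk has fewer than $50$ terms.

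\medskip
\noindent\textbf{Case 2.} The walk lies in $C$. Now let $I_1,\dots,I_5$ be the intervals defining $C$. Then
\begin{align*}
I_2-I_1=I_5-I_4&=[30,61], & I_3-I_1=I_5-I_3&=[71,116],\\
I_3-I_2=I_4-I_3&=[17,79], & I_4-I_1=I_5-I_2&=[126,157],\\
I_4-I_2&=[72,120], & I_5-I_1&=[180,194],
\end{align*}
and we obtain the following table.
$$
\begin{array}{c|c|r|rrrrr}
i&I_i&c_i&w_{i1}&w_{i2}&w_{i3}&w_{i4}&w_{i5}\\ \hline
1&[-97,-90]&-130&\cdot&61&91&132&\cdot\\
2&[-60,-36]&-65&\cdot&-9&61&91&132\\
3&[-19,19]&0&\cdot&-69&-9&61&91\\
4&[36,60]&65&\cdot&\cdot&-69&-9&61\\
5&[90,97]&130&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
$$
Here \eqref{eq:offset} holds with $\delta=4$, and every $I_i-c_i$ lies in $[-40,40]$. Thus the walk has fewer than $21$ terms. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fib}]

Let $\alpha=10(6-\phi)=55-5\sqrt5$. By \eqref{eq:binet}, $$\alpha F_k=10y_k+10\psi^k,\quad\text{where } y_k=6F_k-F_{k+1}.$$ Since $y_0=-1$ and $y_1=5$, \eqref{eq:orbit} shows that $y_k\in S+29\Z$ for all $k$. If $k\geq5$, then $|10\psi^k|<0.91$, and so $\alpha F_k\in\Sigma+290\Z$ by \eqref{eq:room}. The remaining elements of $F$ are $1$, $2$, and $3$, and the numbers $$\alpha=43.81\ldots,\qquad2\alpha=87.63\ldots,\qquad3\alpha=131.45\ldots$$ all lie in $\Sigma$. Lemma \ref{lem:coloring} now provides the required coloring, and so $\doa(F)\leq2$.

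For the lower bound, we recall the argument of \cite[Lemma 2.1]{landman2007avoiding}, which gives
\begin{equation}\label{eq:lower}
\doa(G(u,v))\geq2\quad\text{for all } u,v\in\N.
\end{equation}
Suppose that some $2$-coloring has a longest monochromatic $G(u,v)$-diffsequence, and let $x$ be its last term. Then none of the numbers $x+G_k$ has the color of $x$, so they all have the other color. Since $G_{k+1}-G_k=G_{k-1}$ for $k\geq1$, the numbers $x+G_1,x+G_2,\dots$ form an infinite monochromatic $G(u,v)$-diffsequence, a contradiction. \end{proof}

For Theorem \ref{thm:general}, the same arcs handle all large initial values. The Lucas numbers require a modified coloring.

\begin{proof}[Proof of Theorem \ref{thm:general}]

By \eqref{eq:lower}, it is enough to show that the sets in question are not $3$-accessible.

\medskip
\noindent\textbf{Case 1.} Consider $G(u,v)$ with $\max(u,v)>30\gcd(u,v)$. We verify the hypothesis of Lemma \ref{lem:coloring}. If $\alpha$ works for $D$, then $\alpha/g$ works for $gD$, so we may assume that $\gcd(u,v)=1$. Then $\max(u,v)\geq31$, and hence $$v-u\psi\geq1+31|\psi|>20.$$

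Modulo $29$, the set $S\cup(-S)$ is the group of nonzero squares, and $2$ is not a square. Therefore there are $y\in S$ and $b\in\{0,\pm1,\pm2\}$ with $$(v+5u)y\equiv b\pmod{29}.$$ Let $(y_k)$ satisfy the Fibonacci recurrence with $y_0=y$ and $y_1=-5y$, and put $$\varepsilon=-\frac{b}{v-u\psi},\qquad \theta_k=y_k+\varepsilon\psi^k.$$ Then $|\varepsilon|<1/10$, the sequence $(\theta_k)$ satisfies the Fibonacci recurrence, and $$v\theta_0-u\theta_1=(v+5u)y-b\in29\Z.$$ Choose $r,t\in\Z$ with $ru+tv=1$, and let $\beta=r\theta_0+t\theta_1$. Both $$\beta u-\theta_0=-t(v\theta_0-u\theta_1)\quad\text{and}\quad\beta v-\theta_1=r(v\theta_0-u\theta_1)$$ lie in $29\Z$. By the recurrence, $\beta G_k-\theta_k\in29\Z$ for every $k\geq0$. Taking $\alpha=10\beta$, we find $$\alpha G_k\equiv10y_k+10\varepsilon\psi^k\pmod{290}.$$ Since $|10\varepsilon\psi^k|<1$, it follows from \eqref{eq:orbit} and \eqref{eq:room} that $\alpha G_k\in\Sigma+290\Z$ for every $k\geq0$. Hence Lemma \ref{lem:coloring} applies.

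\medskip
\noindent\textbf{Case 2.} Consider $L$. This time we scale by $100$. Let $M=2900$, let $\alpha=20\sqrt5-800$, and put
\begin{align*}
\Sigma'={}&(-756,-698)\cup(-122,-99)\cup(391,601)\cup(634,635)\\
&\cup(899,905)\cup(1296,1301)\cup(1389,1390).
\end{align*}
This set contains $(100s-1,100s+1)$ for every $s\in S$. By \eqref{eq:binet}, $$\alpha L_k=100y_k+40\sqrt5\,\psi^k,\quad\text{where } y_k=F_k-8L_k.$$ Since $y_0\equiv13$ and $y_1\equiv-7\pmod{29}$, \eqref{eq:orbit} gives $y_k\in S+29\Z$ for all $k$. For $k\geq10$ we have $|40\sqrt5\,\psi^k|<0.73$. For $k=0,1,\dots,9$, the values of $\alpha L_k$ modulo $2900$, rounded to two decimal places, are
\begin{gather*}
1389.44,\quad-755.28,\quad634.16,\quad-121.11,\quad513.05,\\
391.93,\quad904.98,\quad1296.92,\quad-698.10,\quad598.82.
\end{gather*}
Thus $\alpha d\in\Sigma'+2900\Z$ for every $d\in L$. In $\R/2900\Z$, let
\begin{align*}
A'&=[195,380]\cup[915,1090]\cup[1450,1810]\cup[1985,2200],\\
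C'&=[-700,-380]\cup[-195,195]\cup[380,700].
\end{align*}
Since $-A'$ contains $[700,915]$ and $[1090,1450]$, the sets $A'$, $-A'$, and $C'$ cover $[0,1450]$, and by symmetry they cover the circle. As in Lemma \ref{lem:coloring}, it remains to bound the $\Sigma'$-walks in each of these three sets. All difference sets lie in $[-2005,2005]$. The components of $\Sigma'+2900\Z$ that meet this interval are those of $\Sigma'$ together with $$(-2001,-1995),\quad(-1604,-1599),\quad(-1511,-1510).$$

For $A'$, we cut the third interval at $1575$ and obtain the following table.
$$
\begin{array}{c|c|r|rrrrr}
i&I_i&c_i&w_{i1}&w_{i2}&w_{i3}&w_{i4}&w_{i5}\\ \hline
1&[195,380]&0&-99&635&1301&1390&\cdot\\
2&[915,1090]&695&-698&-99&635&635&905\\
3&[1450,1575]&1340&\cdot&\cdot&-99&\cdot&635\\
4&[1575,1810]&1391&-1510&-698&-99&-99&601\\
5&[1985,2200]&1994&-1995&\cdot&-698&\cdot&-99
\end{array}
$$
The table for $C'$ is as follows.
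$$
\begin{array}{c|c|r|rrr}
i&I_i&c_i&w_{i1}&w_{i2}&w_{i3}\\ \hline
1&[-700,-380]&-696&-99&635&1390\\
2&[-195,195]&0&-698&-99&635\\
3&[380,700]&696&\cdot&-698&-99
\end{array}
$$
In both tables, \eqref{eq:offset} holds with $\delta=1$. By Lemma \ref{lem:height}, the $\Sigma'$-walks in $A'$, $-A'$, and $C'$ have bounded length. Hence $L$ is not $3$-accessible. \end{proof}

\begin{question}

Is $\doa(G(u,v))=2$ for all $u,v\in\N$? Scaling a set does not change its degree of accessibility \cite[Lemma 2.2]{landman2007avoiding}, so by Theorem \ref{thm:general} only coprime pairs with $u,v\leq30$ need to be considered.

\end{question}

\begin{question}

What is the least $k$ for which some $3$-coloring of $\N$ has no monochromatic $k$-term $F$-diffsequence? Theorem \ref{thm:fib} gives $k\leq50$, and we have not tried to optimize this bound.

\end{question}

\end{document}
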